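\documentclass{amsart}
\usepackage{amsmath, amssymb, mathtools, enumerate, tikz-cd}
\usepackage{hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\diag}{diag}

\renewcommand{\AA}{\mathbf{A}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\Qp}{\QQ_p}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\fs}{\mathrm{fs}}
\newcommand{\et}{\text{\textup{\'et}}}
\newcommand{\into}{\hookrightarrow}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\stbt}[4]{\left(\begin{smallmatrix}#1 & #2 \\ #3 & #4\end{smallmatrix}\right)}

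\newtheorem{definition}{Definition}[subsection]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem*{notation}{Notation}

\begin{document}

\title{Transitive subgroups and vertical norm relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 Loeffler has shown that an open orbit on a flag variety gives rise to norm-compatible families of cohomology classes in a $p$-adic tower. We give a simpler proof of this theorem, for the same classes and the same cohomology theories. The Hecke operator at $p$ lifts along the pushforward from any closed subgroup which is transitive on the integral points of the big cell. The norm relation and the Hecke-equivariance of the norm maps are both instances of this fact. The argument also applies to orbits which are open only in the generic fibre.
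\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}

The $p$-adic $L$-function of a weight 2 modular form, of level divisible by $p$, is assembled from the Mazur--Tate elements $\Theta_{p^r}$. What makes this possible is the identity
\[ \operatorname{norm}\left(\Theta_{p^{r+1}}\right) = U_p' \cdot \Theta_{p^r}, \]
which turns them into an inverse system once $U_p'$ is inverted. The Beilinson--Flach classes of \cite{LLZ}, which lie in the motivic cohomology of a product of modular curves, obey an identity of the same shape.

Loeffler \cite{Loe} found the common reason. Suppose that $H \subseteq G$ are reductive groups over $\Zp$, and that a subgroup $Q_H^0 \subseteq H$ has an open orbit on a flag variety of $G$. From a cohomology class of level $Q_H^0(\Zp)$ he constructs classes $\xi_r$ for a tower of subgroups $V_r \subseteq G(\Zp)$, which depends on the stabiliser of a point of the orbit. His main theorem \cite[Theorem 4.5.4]{Loe} says that the classes $\cT^{-r}\xi_r$ form an inverse system, where $\cT$ is the analogue of $U_p'$. This amounts to two identities:
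\begin{equation}
 \label{eq:two}
 \pr_\star \circ\, \cT = \cT \circ \pr_\star, \qquad\qquad \pr_\star(\xi_{r+1}) = \cT \cdot \xi_r.
\end{equation}

In \cite{Loe} these are proved separately. The first comes from a comparison of coset representatives. For the second, one introduces two more towers $U_r$ and $U_r'$, writes down their Iwahori decompositions, and compares their intersections with a conjugate of $Q_H^0$, obtaining an equality of subgroups and an equality of indices. These give a relation at level $U_r$, which is then transported to $V_r$.

The later treatments known to us quote this argument \cite{LRZ, Roc} or adapt it to particular groups \cite{GS, HJS, DR}. For unitary diagonal cycles, Lai and Skinner \cite[\S 3]{LS} recast the construction in terms of functions on the spherical variety.

\subsection{Results of the paper}

We show that the two identities \eqref{eq:two} are cases of a single statement, whose proof is one application of base change. Let $\tau$ be the element defining $\cT$, and put $K = G(\Zp)$. For any closed subgroup $X \subseteq K$, pulling back and conjugating gives a map $\theta$ from cohomology of level $X$ to cohomology of level $K \cap \tau^{-1} X \tau$. The statement (Proposition \ref{prop:key}) is that
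\[ \cT \circ \pr_\star = \pr_\star \circ\, \theta \]
whenever $X \subseteq V_r$ is transitive on the integral points of the big cell.

Taking $X = V_{r+1}$ gives the first identity. For the second, we observe that $\xi_r = \pr_\star(\theta^r z)$ for one class $z$ independent of $r$, and that the open orbit makes the level of $\theta^r z$ transitive. Thus $\cT \xi_r = \pr_\star(\theta^{r+1} z)$, which is the norm relation. This proves Loeffler's theorem (Theorem \ref{thm:main}) in \S\S\ref{sect:notation}--\ref{sect:construction}. We need no relation in an auxiliary tower, no Iwahori decomposition of the level groups, and no computation of indices or coset representatives.

The same proposition handles orbits which are open only over $\Qp$ (Theorem \ref{thm:generic}). We use this to deduce the application to cycles stated in \cite[Theorem 1.2.1]{Loe}, whose hypotheses concern only the generic fibre.

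Let $\cH \subseteq \cG$ be reductive $\QQ$-groups with compatible Shimura data of Hodge type. Assume that both satisfy axiom SV5: the centre is isogenous to a product of a $\QQ$-split torus and an $\RR$-anisotropic one. Write $E$ for the reflex field of $\cH$, and $\pi: \cH \to \cC$ for its largest torus quotient. Let $p$ be a prime at which the corresponding $\Qp$-groups $G$, $H$, $C$ are unramified.

\begin{theorem}[Loeffler]
 \label{thm:cycles}
 Let $Q$ and $\bar Q$ be opposite parabolics of $G$, and let $u \in (G/\bar Q)(\Qp)$ have Zariski-open $H$-orbit. Let $C^0 \subseteq C$ be the image of its stabiliser. Then the $Q$-ordinary parts of the cycle classes of translates of $\cY_\cH$ in $\cY_\cG$, normalised by powers of $\cT$, form an Iwasawa cohomology class over the abelian $p$-adic Lie extension of $E$ attached to $C^0$.
\end{theorem}

The classes and the extension are made explicit in \S\ref{sect:abelian}.

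\subsection*{Acknowledgements}

The formalism, the classes $\xi_r$, the use of an open orbit to reduce Mackey's formula to one term, and the passage to Galois cohomology by way of $G \times C$ all come from \cite{Loe}. For open subgroups with an Iwahori decomposition, the compatibility of $U_p$ with change of level is a standard part of Hida theory; see \cite[\S 2]{LRZ} and the references there. The groups $P^{(s)}$ below imitate the classical contraction of a spherical subgroup to a horospherical one \cite{Pop}. Our contribution is to extend the Hida-theoretic compatibility to these non-open groups, and to notice that it then contains the norm relation.

\section{Formalism}

This section recalls from \cite[\S 2]{Loe} the language needed to define the classes $\xi_r$. Nothing in it is new, but we include the verifications.

\subsection{Cohomology functors}

Fix a locally profinite group $G$, an open submonoid $\Sigma$, and a commutative ring $A$.

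\begin{definition}
 A \emph{cohomology functor} for $(G, \Sigma)$ attaches an $A$-module $M(U)$ to each open compact subgroup $U \subseteq \Sigma$. Whenever $g^{-1} U g \subseteq V$, it provides maps
 \[ [g]^\star: M(V) \to M(U) \ \text{ if } g \in \Sigma, \qquad [g]_\star: M(U) \to M(V) \ \text{ if } g \in \Sigma^{-1}. \]
 These depend only on $UgV$, are functorial for the rule $[g] \circ [h] = [hg]$, and satisfy $[g]_\star = [g^{-1}]^\star$ when $g \in \Sigma^{-1}$ and $g^{-1} U g = V$.
\end{definition}

In the last case we call $[g]_\star$ a \emph{conjugation}. We write $\pr$ for $[1]$. A conjugation is both a pushforward and a pullback, so it commutes with $\pr_\star$ and with $\pr^\star$.

The functor is \emph{Cartesian} if it satisfies Mackey's formula: for open compact $X, Y' \subseteq Y$, the composite $M(X) \to M(Y) \to M(Y')$ is the sum over $\gamma \in Y' \backslash Y / X$ of the maps $\pr_\star [\gamma]^\star$, taken through $M(Y' \cap \gamma X \gamma^{-1})$. We assume this throughout. We use only the case of one double coset, which says that
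\begin{equation}
 \label{eq:bc}
 \begin{tikzcd}
  M(X \cap Y') \arrow[r, "\pr_\star"] & M(Y') \\
  M(X) \arrow[r, "\pr_\star"'] \arrow[u, "\pr^\star"] & M(Y) \arrow[u, "\pr^\star"']
 \end{tikzcd}
 \qquad \text{commutes if } Y = XY'.
\end{equation}

\subsection{Completions}

Fix an open compact subgroup $K \subseteq \Sigma$. For a closed subgroup $X \subseteq K$, put $M(X) = \varprojlim_U M(U)$, the limit along pushforwards over open subgroups $U \supseteq X$. This is the group $M_\Iw(X)$ of \cite{Loe}. Pushforwards, including conjugations, pass to the limit.

\begin{lemma}
 The maps $\pr^\star$ extend uniquely to pairs $X' \subseteq X$ of closed subgroups of $K$ with $X'$ open in $X$, in such a way that \eqref{eq:bc} holds for closed subgroups with $Y'$ open in $Y$. The extended maps are transitive and commute with conjugations.
\end{lemma}

\begin{proof}
 Let $Z$ run over the open normal subgroups of $K$ with $X \cap Z \subseteq X'$. For two such groups $Z_1 \subseteq Z$ we have $XZ = (XZ_1)(X'Z)$ and $XZ_1 \cap X'Z = X'Z_1$. By \eqref{eq:bc}, the pullbacks $M(XZ) \to M(X'Z)$ therefore form an inverse system, and we take its limit. This is transitive, and it is forced by the case $Y = XZ$, $Y' = X'Z$ of \eqref{eq:bc}.

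 If $Y = XY'$ and $Y \cap Z \subseteq Y'$, then $YZ = (XZ)(Y'Z)$ and $XZ \cap Y'Z = (X \cap Y')Z$. So \eqref{eq:bc} passes to the limit. It follows that the pullback for $g^{-1}X'g \subseteq g^{-1}Xg \subseteq K$ can be computed using the pairs $g^{-1}X'Zg \subseteq g^{-1}XZg$ with $Z$ small. This reduces the last assertion to open subgroups.
\end{proof}

\subsection{Change of group}

Let $\iota: H \into G$ be a closed subgroup, and let $M_H$, $M_G$ be Cartesian cohomology functors for $(H, \Sigma \cap H)$ and $(G, \Sigma)$. A \emph{pushforward map} $\iota_\star: M_H \to M_G$ is a family of maps $M_H(U) \to M_G(U)$, for $U \subseteq \Sigma$ open compact in $H$, commuting with pullbacks and pushforwards. Here the target is a completion.

For closed $X \subseteq H \cap K$ we obtain $\iota_\star: M_H(X) \to M_G(X)$ as the limit over the groups $XZ$, with $Z$ open and normal in $H \cap K$. It still commutes with pullbacks, by \eqref{eq:bc} for $Y = XZ$ and $Y' = X'Z$.

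\section{An example of a cohomology functor}
\label{sect:etale}

This section is needed only for Theorem \ref{thm:cycles}.

\subsection{\'Etale cohomology}

Let $\cH \into \cG$ be an embedding of Shimura data satisfying SV5, of codimension $c$. Fix a neat tame level $U^p$ for $\cG$, and use its intersection with $\cH$ as the tame level for $\cH$. We write $\cY_\cG(U)$ and $\cY_\cH(U)$ for the Shimura varieties of level $U$ at $p$, over the reflex field $E$ of $\cH$.

Our data will be of Hodge type, or products of such data with tori, and we use the same standard geometric facts as \cite{Loe}. For a large enough finite set $S$ of places, containing those above $p$, these towers and the maps between them have smooth models over $\cO_{E,S}$. The \'etale cohomology of the models is finitely generated over $\Zp$ and is computed by a Hochschild--Serre spectral sequence. See \cite{Kis}, \cite[Theorem 2.2.1]{Lov} and \cite[\S 2.4]{LRZ}. From now on $\cY$ denotes these models.

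\begin{proposition}
 The groups $H^0_\et(\cY_\cH(-), \Zp)$ and $H^{2c}_\et(\cY_\cG(-), \Zp(c))$ are Cartesian cohomology functors, and the Gysin maps form a pushforward map between them.
\end{proposition}

\begin{proof}
 Let $Y \subset \cG(\Qp)$ be open compact. In the complex uniformisation of $\cY_\cG(Y)$, the stabilisers in $\cG(\QQ)$ are finite by SV5, hence trivial by neatness. So the tower above $\cY_\cG(Y)$ is a $Y$-torsor, and $\cY_\cG(Y')$ is the covering attached to the $Y$-set $Y/Y'$. Its pullback to $\cY_\cG(X)$, or to $\cY_\cH(X)$ if $X$ is open in $\cH(\Qp) \cap Y$, is the covering attached to $Y/Y'$ as an $X$-set. Now split this set into orbits, and use the fact that trace and Gysin maps commute with finite \'etale base change.
\end{proof}

\section{The norm relation}

\subsection{Notations}
\label{sect:notation}

Let $G$ be a reductive group scheme over $\Zp$, with opposite parabolics $Q = NL$ and $\bar Q = \bar N L$. Put $K = G(\Zp)$, and let $J \subseteq K$ be the preimage of $Q(\mathbf{F}_p)$. Fix a central cocharacter $\eta$ of $L$ which pairs positively with every root in $N$, and put $\tau = \eta(p)$.

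Embed $G$ as a closed subgroup of some $\GL_n$ over $\Zp$, so that $\eta(t) = \diag(t^{a_1}, \dots, t^{a_n})$ with $a_1 \ge \dots \ge a_n$, and group equal exponents into blocks. We use two standard facts \cite[Theorem 4.1.7 and \S 5.2]{Con}. First, $Q$, $\bar Q$ and $L$ are the intersections of $G$ with the block upper-triangular, lower-triangular and diagonal matrices; the projections of $Q$ and $\bar Q$ to $L$ send a matrix $g$ to its block-diagonal part $d(g)$. Secondly, multiplication $N \times \bar Q \to G$ is an open immersion.

\begin{notation}
 For a closed subgroup $X \subseteq K$ and $s \ge 1$, we put $X^{(s)} = K \cap \tau^{-s} X \tau^s$.
\end{notation}

The map $g \mapsto \tau g \tau^{-1}$ fixes $d(g)$. It multiplies the entries above the diagonal blocks by positive powers of $p$, and those below by negative powers. We read off the following, for $s \ge 1$.
\begin{enumerate}[(a)]
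 \item We have $\tau^{-s} \bar Q(\Zp) \tau^{s} \subseteq K$, and $\tau^s N(\Zp) \tau^{-s}$ lies in $K$ and is trivial mod $p^s$.
 \item If $g \in K^{(s)}$, then $\tau^j g \tau^{-j} \in K$ for $0 \le j \le s$. Hence $K^{(s+1)} \subseteq K^{(s)}$ and $(X^{(s)})^{(1)} = X^{(s+1)}$.
 \item If $g \in K^{(s)}$, then modulo $p^s$ we have $g \in Q$ and $\tau^s g \tau^{-s} \in \bar Q$, both with image $d(g)$ in $L$. In particular $K^{(s)} \subseteq J$.
\end{enumerate}

\subsection{The open orbit}

Let $o$ be the base point of the flag variety $\cF = G/\bar Q$. Its stabiliser in $K$ is $\bar Q(\Zp)$. We write $\Omega = N(\Zp) \cdot o$ for the integral points of the big cell.

\begin{lemma}
 \label{lem:orbit}
 We have $J o = \Omega$. If $X \subseteq K$ is a closed subgroup and $\tau^s \Omega \subseteq X o$ for some $s \ge 1$, then $X^{(s)} o = \Omega$ too.
\end{lemma}

\begin{proof}
 An element of $J$ lies in the open subscheme $N \bar Q$, since its reduction does. So $Jo = \Omega$, and $X^{(s)} o \subseteq \Omega$ by (c). Given $n \in N(\Zp)$, we can write $\tau^s n \tau^{-s} = xq$ with $x \in X$ and $q \in \bar Q(\Zp)$. Then $\tau^{-s} x \tau^s = n \cdot \tau^{-s} q^{-1} \tau^s$ lies in $K$ by (a), hence in $X^{(s)}$, and it sends $o$ to $no$.
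\end{proof}

Now let $\iota: H \into G$ be a reductive subgroup, and let $Q_H^0 \subseteq H$ and $L^0 \subseteq L$ be closed subgroup schemes. (In \cite{Loe}, $Q_H^0$ is mirabolic and $L^0$ is normal and reductive, but we shall not need this.) Fix $u \in K$, and put
\[ P = u^{-1} Q_H^0(\Zp) u. \]
The hypotheses of \cite[\S 4.3]{Loe} are as follows.
\begin{enumerate}[(A)]
 \item The $Q_H^0$-orbit of $uo$ is open over $\Zp$, in the sense that $Po$ contains every point of $\cF(\Zp)$ congruent to $o$ mod $p$.
 \item We have $u^{-1} Q_H^0 u \cap \bar Q \subseteq \bar N L^0$ as $\Zp$-schemes.
\end{enumerate}

\begin{remark}
 We have stated (A) in the form in which it is used in the proof of \cite[Lemma 4.4.1]{Loe}. It holds by Hensel's lemma if the orbit map $Q_H^0 \to \cF$ is smooth. If one asks only that this map have open image, the norm relation still holds for large $r$ (\S\ref{sect:generic}), but it can fail for $r = 1$ (\S\ref{sect:counter}).
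\end{remark}

\subsection{Level groups}

By a \emph{level group} we mean an open subgroup $V$ with
\[ N(\Zp) \subseteq V \subseteq J \qquad\text{and}\qquad V^{(1)} \subseteq V. \]
Then $Vo = \Omega$ by Lemma \ref{lem:orbit}, and $V \cap \tau V \tau^{-1} = V \cap \tau K \tau^{-1}$. By (a)--(c), $J$ is a level group, and so is each term of the decreasing sequence
\[ V_r = \{ g \in K^{(r)} : d(g) \bmod p^r \in L^0(\ZZ/p^r) \}, \qquad r \ge 1. \]
These are the groups $V_r$ of \cite[\S 4.4]{Loe}: by (c), $\tau^r V_r \tau^{-r}$ consists of the elements of $K \cap \tau^r K \tau^{-r}$ which lie in $\bar N L^0$ modulo $p^r$. Their intersection is $Q_G^0(\Zp)$, where $Q_G^0 = NL^0$.

\subsection{The construction}
\label{sect:construction}

Let $\Sigma \subseteq G(\Qp)$ be a monoid containing $K$ and $\tau^{-1}$, and let $\iota_\star: M_H \to M_G$ be a pushforward map of Cartesian cohomology functors. For a level group $V$, the Hecke operator $\cT = [V \tau^{-1} V]$ is the composite
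\[ M_G(V) \xrightarrow{\ \pr^\star\ } M_G(V \cap \tau V \tau^{-1}) \xrightarrow{\ [\tau]_\star\ } M_G(V), \]
and we put $M_G(V)^\fs = A[\cT, \cT^{-1}] \otimes_{A[\cT]} M_G(V)$.

For an arbitrary closed subgroup $X \subseteq K$ and $s \ge 1$, define
\[ \theta^s: M_G(X) \xrightarrow{\ \pr^\star\ } M_G(X \cap \tau^s K \tau^{-s}) \xrightarrow{\ [\tau^s]_\star\ } M_G(X^{(s)}), \]
and put $\theta = \theta^1$. Since conjugations commute with pullbacks, (b) gives $\theta \circ \theta^s = \theta^{s+1}$.

\begin{proposition}
 \label{prop:key}
 Let $V$ be a level group, and $X \subseteq V$ a closed subgroup with $Xo = \Omega$. Then $\cT \circ \pr_\star = \pr_\star \circ\, \theta$ as maps $M_G(X) \to M_G(V)$.
\end{proposition}

\begin{proof}
 The right-hand side is defined because $X^{(1)} \subseteq V^{(1)} \subseteq V$. By (a), the group $V' = V \cap \tau K \tau^{-1}$ contains the stabiliser of $o$ in $V$. As $Xo = Vo$, we get $V = XV'$; and clearly $X \cap V' = X \cap \tau K \tau^{-1}$. Now apply \eqref{eq:bc}, and compose with $[\tau]_\star: M_G(V') \to M_G(V)$.
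\end{proof}

Following \cite[\S 4.5]{Loe}, given $z_H \in M_H(Q_H^0(\Zp))$ we let $\xi_r$ be its image under
\[
 M_H\big(Q_H^0(\Zp)\big) \xrightarrow{\ \pr^\star\ } M_H\big(Q_H^0(\Zp) \cap u \tau^r V_r \tau^{-r} u^{-1}\big) \xrightarrow{\ [u\tau^r]_\star \circ\, \iota_\star\ } M_G(V_r).
\]

\begin{theorem}[Loeffler]
 \label{thm:main}
 The maps $\pr_\star: M_G(V_{r+1}) \to M_G(V_r)$ commute with $\cT$. If \textup{(A)} and \textup{(B)} hold, then $\pr_\star(\xi_{r+1}) = \cT \cdot \xi_r$ for all $r \ge 1$. Hence $z_H \mapsto (\cT^{-r} \otimes \xi_r)_{r \ge 1}$ defines a map
 \[ M_{H, \Iw}(Q_H^0(\Zp)) \longrightarrow M_{G, \Iw}(Q_G^0(\Zp))^\fs \coloneqq \varprojlim_r M_G(V_r)^\fs. \]
\end{theorem}

\begin{proof}
 On any level group we have $\cT = \pr_\star \circ\, \theta$. So Proposition \ref{prop:key} shows that $\cT$ commutes with the pushforward along any inclusion of level groups.

 Put $z = [u]_\star \iota_\star z_H \in M_G(P)$. An element of $P \cap \tau^r K \tau^{-r}$ lies in $\bar Q$ modulo $p^r$ by (c), and hence in $\bar N L^0$ modulo $p^r$ by (B). Thus $P \cap \tau^r K \tau^{-r} = P \cap \tau^r V_r \tau^{-r}$. As $\iota_\star$ and $[u]_\star$ commute with pullbacks, this gives
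 \[ P^{(r)} \subseteq V_r \qquad\text{and}\qquad \xi_r = \pr_\star(\theta^r z). \]
 By (A) and (a) we have $\tau^r \Omega \subseteq Po$, so $P^{(r)} o = \Omega$ by Lemma \ref{lem:orbit}. Proposition \ref{prop:key} for $X = P^{(r)}$ now yields
 \[ \cT \cdot \xi_r = \cT \cdot \pr_\star(\theta^r z) = \pr_\star(\theta^{r+1} z) = \pr_\star(\xi_{r+1}). \qedhere \]
\end{proof}

\subsection{Orbits in the generic fibre}
\label{sect:generic}

We used (A) only through the inclusion $\tau^r \Omega \subseteq Po$. If $Po$ is merely open in $\cF(\Qp)$, this holds for all large $r$ by (a), and then so does the norm relation. Condition (B) can be weakened in a similar way.

\begin{theorem}
 \label{thm:generic}
 Let $P \subseteq K$ be any closed subgroup such that $Po$ is open in $\cF(\Qp)$, and let $z \in M_G(P)$. Let $V$ be a level group containing $d(P \cap \bar Q(\Zp))$. Then for all large $s$ we have $P^{(s)} \subseteq V$, and the class
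 \[ z_V = \cT^{-s} \otimes \pr_\star(\theta^s z) \in M_G(V)^\fs \]
 is independent of $s$. The $z_V$ are compatible under pushforward as $V$ varies.
\end{theorem}

\begin{proof}
 Suppose that $g_s \in P^{(s)} \smallsetminus V$ for infinitely many $s$. Along a subsequence we have $g_s \to g \in K \smallsetminus V$ and $\tau^s g_s \tau^{-s} \to h \in P$. By (c), $g \in Q(\Zp)$, $h \in \bar Q(\Zp)$ and $d(g) = d(h)$. So $g \in N(\Zp)\, d(h) \subseteq V$, a contradiction.

 For large $s$, Lemma \ref{lem:orbit} and Proposition \ref{prop:key} give $\cT \cdot \pr_\star(\theta^s z) = \pr_\star(\theta^{s+1} z)$, so $z_V$ is independent of $s$. To compare two level groups, use the same $s$ for both.
\end{proof}

\subsection{Abelian towers}
\label{sect:abelian}

We now prove Theorem \ref{thm:cycles}. Choose a reductive $\Zp$-model of $G$ in which $Q$ and $\bar Q$ extend to opposite parabolics; any model has a conjugate with this property. By the Iwasawa decomposition, we may represent $u$ by an element of $K$. Put $K_H = H(\Qp) \cap K$, and
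\[ C_n = \big(C^0(\Qp) \cap C(\Zp)\big) \cdot \ker\big(C(\Zp) \to C(\ZZ/p^n)\big). \]

Let $\Delta_n$ be the zero-dimensional Shimura variety for $\cC$ with level $C_n$ at $p$. As its tame level we take the image of that of $\cH$; larger tame levels can be reached afterwards by pushforward. Then $\Delta_n$ is a finite abelian group, on which $\Gal(\overline{E}/E)$ acts by translations through the reciprocity character. Let $E_n$ be the field cut out by this character. The extension attached to $C^0$ is $E_\infty = \bigcup_n E_n$.

\subsubsection*{The \'etale classes}

Apply \S\ref{sect:etale} to $(\iota, \pi): \cH \into \cG \times \cC$. We use the parabolic $Q \times C$, and regard $u$ and $\tau$ as elements of the first factor. Let $P$ be the conjugate $u^{-1} (\iota, \pi)(K_H)\, u$, and let $z = [u]_\star (\iota, \pi)_\star 1$, where $1 \in H^0_\et(\cY_\cH(K_H), \Zp)$.

In characteristic 0 the map from $H$ onto its open orbit is smooth, so it is open on $\Qp$-points. Hence $Po$ is open. By the definition of $C^0$, each level group $J \times C_n$ satisfies the hypothesis of Theorem \ref{thm:generic}. At this level $\pr_\star(\theta^s z)$ is the cycle class $Z_{n,s}$ of the map
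\[ \cY_\cH\big(K_H \cap u \tau^s K \tau^{-s} u^{-1}\big) \longrightarrow \cY_\cG(J) \times \Delta_n \]
given by $(\iota, \pi)$ followed by translation by $u\tau^s$. As the cohomology is finitely generated over $\Zp$, the ordinary projector $e = \lim_k \cT^{k!}$ exists, and $\cT$ is invertible on its image. Theorem \ref{thm:generic} therefore gives the required class
\begin{equation}
 \label{eq:class}
 \big(\cT^{-s} e Z_{n,s}\big)_{n \ge 1} \ \in\ \varprojlim_n\, e H^{2c}_\et\big(\cY_\cG(J) \times \Delta_n, \Zp(c)\big),
\end{equation}
where $s$ is any integer which is large enough in terms of $n$.

\subsubsection*{The Galois classes}

As in \cite[\S 4.6]{Loe}, one can pass to Galois cohomology when $E_\infty/E$ is infinite. Put $W^j = e H^j_\et(\cY_\cG(J)_{\overline{E}}, \Zp(c))$. Over $\overline{E}$, the $n$-th term of \eqref{eq:class} becomes a Galois-equivariant function $f_n: \Delta_n \to W^{2c}$, with values in $H^0(E_n, W^{2c})$.

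These submodules of $W^{2c}$ increase with $n$, so they stabilise. Hence for $m \ge n \gg 0$, the function $f_m$ is constant on the orbits of $\Gal(E_m/E_n)$. These orbits are free and lie in the fibres over $\Delta_n$, so the pushforward $f_n$ is divisible by $[E_m : E_n]$. This degree tends to 0 in $\Zp$ as $m \to \infty$, so all the $f_n$ vanish. The Hochschild--Serre edge map and Shapiro's lemma now send \eqref{eq:class} into the Iwasawa cohomology group
\[ \varprojlim_n\ \Zp[\Delta_n] \otimes_{\Zp[\Gal(E_n/E)]} H^1\big(\cO_{E_n, S}, W^{2c-1}\big). \]
This completes the proof of Theorem \ref{thm:cycles}. \qed

\section{Two examples}

In both examples $G = \GL_2$, $Q$ is the upper-triangular Borel, $\tau = \stbt p001$ and $u = \stbt 1101$. Thus $\cF = \mathbf{P}^1$, $o = 0$ and $\Omega = \Zp$.

\subsection{Modular symbols}

The Mazur--Tate elements arise from $Q_H^0 = H = \{ \stbt t001 \}$, with $L^0 = \{1\}$. Here
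\[ P = \left\{ \stbt{t}{t-1}{0}{1} : t \in \Zp^\times \right\}, \qquad P^{(s)} = \left\{ \stbt{1 + p^s x}{x}{0}{1} : x \in \Zp \right\}. \]
One sees both halves of the proof directly: each $P^{(s)}$ is transitive on $\Zp$, and these groups approach $N(\Zp)$ as $s$ grows.

\subsection{An inseparable orbit}
\label{sect:counter}

Take instead $Q_H^0 = H = \{ \diag(t^{p+1}, t) \}$ and $L^0 = L$, so that (B) is automatic. The orbit map is $t \mapsto t^p$. Its image is the open subscheme $\Gm \subset \mathbf{P}^1$, but it is not smooth.

For both $H$ and $G$, let $M(U) = \QQ$, with every pushforward the identity and every pullback multiplication by the index. These functors are Cartesian, and the identity is a pushforward map. For $z_H = 1$, the class $\xi_r$ is the index of $\{ t : t^p \equiv 1 \bmod p^r \}$ in $\Zp^\times$. So $\xi_1 = \xi_2 = p - 1$, whereas $\cT = p$, and the norm relation fails for $r = 1$. Thus Theorem \ref{thm:main} would be false if (A) were taken to mean only that the orbit map has open image.

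\end{document}
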